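\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbf{E}}
\newcommand{\Ai}{\mathrm{Ai}}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}

\title{An elementary approach to the correlation functions of the characteristic polynomials of sample covariance matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of T.~Shcherbina's bulk and edge asymptotics for the mixed moments of order $2k$ of the
characteristic polynomials of $H_n=n^{-1}A^*A$, where $A$ is a complex $m\times n$ matrix with independent symmetric
entries having $4k$ finite moments. The mixed moment is written exactly as a linear combination of determinants of
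Laguerre polynomials. Its coefficients are controlled by direct counting, and the determinants by the recurrence and
the differential equation for these polynomials. No Grassmann variables, group integrals or saddle points are needed.
\end{abstract}

\section{Introduction}

Averages of products of characteristic polynomials became a standard object of random matrix theory after Keating and
Snaith \cite{KS} related them to the moments of the Riemann $\zeta$-function. For unitary invariant ensembles they are
determinants of orthogonal polynomials (see \cite{BH,BDS,SF}). We show that the same polynomials give a simple
treatment of sample covariance matrices with non-Gaussian entries.

Let
\begin{equation}\label{H}
H_n=n^{-1}A^*A,\qquad A=\{a_{\alpha j}\}_{\alpha,j=1}^{m,\,n},
\end{equation}
where all the variables $\Re a_{\alpha j}$, $\Im a_{\alpha j}$ are independent and have the same symmetric law, with
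variance $1/2$ and fourth moment $\mu_4$. Put $\kappa_4=\mu_4-3/4$, and let $m=m_n$ satisfy
\[
c_n:=m/n\to c\ge1,\qquad n\to\infty .
\]
The limiting eigenvalue density is the Marchenko--Pastur density \cite{MP}
\[
\rho(\lambda)=\frac{\sqrt{(\lambda_+-\lambda)(\lambda-\lambda_-)}}{2\pi\lambda},\qquad
\lambda\in\sigma=(\lambda_-,\lambda_+),\qquad \lambda_\pm=(1\pm\sqrt c)^2 .
\]
We study the correlation functions
\begin{equation}\label{F}
F_{2k}(\Lambda)=\E\prod_{j=1}^{2k}\det(\lambda_j-H_n),\qquad \Lambda=(\lambda_1,\dots,\lambda_{2k}),
\end{equation}
at the points
\begin{equation}\label{eps}
\lambda_j=\lambda_0+\eps\xi_j,\qquad
\eps=\begin{cases}(n\rho(\lambda_0))^{-1},&\lambda_0\in\sigma,\\
(n\gamma_\pm)^{-2/3},&\lambda_0=\lambda_\pm,\end{cases}
\qquad \gamma_\pm=\frac{c^{1/4}}{\lambda_\pm},
\end{equation}
where $\widehat\xi=(\xi_1,\dots,\xi_{2k})\in[-M,M]^{2k}$.

K\"osters \cite{K1,K2} found the asymptotics of $F_2$ from an explicit generating function. Shcherbina \cite{S2}
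treated all $k$ by the method she had developed for Wigner matrices in \cite{S1}. Her proof combines Grassmann
integration, superbosonization, the Harish-Chandra/Itzykson--Zuber formula, a bound on Grassmann averages, and two
$2k$-dimensional steepest descent arguments. We know of no other proof for $k\ge2$ and general entries.

Define
\[
D^{(n)}(\xi)=\eps F_2(\lambda_0+\eps\xi,\lambda_0+\eps\xi),\qquad
D_{2k}(\lambda_0)=\prod_{l=1}^{2k}\sqrt{D^{(n)}(\xi_l)},
\]
\[
K_{\Ai}(x,y)=\frac{\Ai(x)\Ai'(y)-\Ai'(x)\Ai(y)}{x-y},\qquad
\Delta(x_1,\dots,x_p)=\prod_{i<j}(x_j-x_i).
\]
We prove the two theorems of \cite{S2} in the following form. Both limits are uniform in
$\widehat\xi\in[-M,M]^{2k}$, and the right-hand sides are extended by continuity to coinciding $\xi_j$.

\begin{theorem}\label{t:1}
Let $k\ge1$, let the entries of $A$ have $4k$ finite moments, and let $\lambda_0\in\sigma$. Then for $\Lambda$ given by
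(\ref{eps})
\begin{multline*}
\lim_{n\to\infty}\frac{F_{2k}(\Lambda)}{(n\rho(\lambda_0))^{k^2}D_{2k}(\lambda_0)}\\
=\frac{c^{k(k-1)/2}\exp\{k(k-1)\kappa_4(c-\lambda_0+1)^2/c\}}
{\Delta(\xi_1,\dots,\xi_k)\Delta(\xi_{k+1},\dots,\xi_{2k})}
\det\Big\{\frac{\sin\pi(\xi_i-\xi_{k+j})}{\pi(\xi_i-\xi_{k+j})}\Big\}_{i,j=1}^k .
\end{multline*}
\end{theorem}

\begin{theorem}\label{t:2}
Let $k\ge1$, let the entries of $A$ have $4k$ finite moments, and let $\lambda_0=\lambda_\pm$, $c>1$,
$m=cn+o(n^{1/3})$. Then for $\Lambda$ given by (\ref{eps})
\begin{multline*}
\lim_{n\to\infty}\frac{F_{2k}(\Lambda)}{(n\gamma_\pm)^{2k^2/3}D_{2k}(\lambda_\pm)}\\
=\frac{c^{k(k-1)/2}\exp\{4k(k-1)\kappa_4\}}{\Delta(\xi_1,\dots,\xi_k)\Delta(\xi_{k+1},\dots,\xi_{2k})}\cdot
\frac{\det\{K_{\Ai}(\pm\xi_i,\pm\xi_{k+j})\}_{i,j=1}^k}{\prod_{l=1}^{2k}\sqrt{K_{\Ai}(\pm\xi_l,\pm\xi_l)}} .
\end{multline*}
\end{theorem}

\begin{remark}
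In the arXiv version of \cite{S2} the edge formula is printed without the square roots, with the opposite sign of the
Airy kernel, and without the reflection of $\xi_j$ at $\lambda_-$. It cannot hold literally in that form, since for
$k=1$ and $\xi_1=\xi_2$ the left-hand side equals $1$ by definition. Theorem \ref{t:2} is the corrected statement,
with the same hypotheses and the same constant. The sign and the reflection agree with \cite[Theorem 1.3]{K2}. The
square roots disappear if $D^{(n)}(\xi)$ is replaced by $D^{(n)}(\xi)/K_{\Ai}(\pm\xi,\pm\xi)$.
\end{remark}

The idea is to remove the Gaussian part of $A$ by the backward heat flow and to transfer it to the variables
$\lambda_j$, where it turns monomials into Laguerre polynomials. What is left of each entry has vanishing moments of
orders $1,2,3$, and its contribution can be bounded term by term, with no use of cancellations.

Several ingredients have precedents. The transfer (Lemma \ref{l:heat}) is a differential form of Desrosiers' duality
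\cite{De}, which is closely related to the dual Cauchy identity for Laguerre polynomials (see
\cite[Section 5.2]{Fo} and \cite{JKM}). Hall and Ho \cite{HH} use heat equations for second moments of characteristic
polynomials in a similar spirit. Counting tuples of permutations to compute moments of determinants goes back to
\cite{NRR} (see also \cite{BLP}). The scheme ``uniform bound plus convergence of coefficients'' for a reversed
characteristic polynomial appears in \cite{BCG}. The passage from a $2k\times2k$ determinant to a $k\times k$ one is
familiar from \cite{BDS,SF}. None of these results is assumed below. Apart from linear algebra and basic analysis, we
use only classical identities for the Laguerre polynomials and standard properties of the Airy function.

In Section 2 we derive a representation of $F_{2k}$ that is valid both in the bulk and at the edges, and that involves
a single Laguerre polynomial. Sections 3 and 4 identify the local limit of this polynomial, which gives Theorems
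\ref{t:1} and \ref{t:2}. The letter $C$ stands for constants independent of $n$ and of the summation indices; its value
may change from line to line.

\section{The determinantal representation.}

Put $\nu=m-n$ and $(x)_s=x(x-1)\cdots(x-s+1)$, and consider the monic Laguerre polynomials
\begin{equation}\label{P}
P_l(\lambda)=\sum_{s=0}^l\frac{(-1)^s(l)_s(l+\nu)_s}{s!\,n^s}\lambda^{l-s}=(-n)^{-l}\,l!\,L_l^{(\nu)}(n\lambda).
\end{equation}
In both theorems $\lambda_0>0$. For $\Re\lambda>0$ set
\[
\omega(\lambda)=N_n\lambda^{(\nu+1)/2}e^{-n\lambda/2},\qquad y_n=\omega P_n,\qquad u_n(\xi)=y_n(\lambda_0+\eps\xi),
\]
where $N_n>0$ is chosen so that
\begin{equation}\label{norm}
u_n(0)^2+u_n'(0)^2=1 .
\end{equation}
This is possible because $y_n$ is a nonzero solution of the equation (\ref{ode}) below. Finally, write
\[
b=\lambda_0-1-c,\qquad K_u(\xi,\eta)=\frac{u(\xi)u'(\eta)-u'(\xi)u(\eta)}{\xi-\eta}.
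\]

\begin{proposition}\label{p:1}
Under the hypotheses of either theorem, suppose that along a subsequence $u_n\to u$ locally uniformly in $\mathbb C$,
and that $K_u(\xi,\xi)>0$ for real $\xi$. Then along this subsequence, uniformly in $\widehat\xi\in[-M,M]^{2k}$,
\begin{equation}\label{main}
\frac{\eps^{k^2}F_{2k}(\Lambda)}{D_{2k}(\lambda_0)}\to
\frac{c^{k(k-1)/2}e^{k(k-1)\kappa_4b^2/c}}{\Delta(\xi_1,\dots,\xi_k)\Delta(\xi_{k+1},\dots,\xi_{2k})}\cdot
\frac{\det\{K_u(\xi_i,\xi_{k+j})\}_{i,j=1}^k}{\prod_{l=1}^{2k}\sqrt{K_u(\xi_l,\xi_l)}} .
\end{equation}
\end{proposition}

The proof occupies Subsections 2.2 and 2.3. The four lemmas stated there are proved in Subsection 2.4.

\subsection{Laguerre polynomials}

In our scaling the classical formulas \cite[(5.1.10), (5.1.14), (5.1.2)]{Sz} read
\begin{gather}
P_{l+1}=(\lambda-p_l)P_l-h_lP_{l-1},\qquad p_l=\frac{2l+\nu+1}{n},\quad h_l=\frac{l(l+\nu)}{n^2},\label{rec}\\
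\lambda P_n'=nP_n+mP_{n-1},\label{der}\\
y_n''=\frac{n^2Q_n(\lambda)}{4\lambda^2}\,y_n,\qquad
Q_n(\lambda)=\lambda^2-2\Big(1+c_n+\frac1n\Big)\lambda+(c_n-1)^2-\frac1{n^2}.\label{ode}
\end{gather}
They amount to polynomial identities in $\nu$, so they also hold for $m<n$, which may occur if $c=1$. Eliminating
$P_{n-1}$ from (\ref{rec}) and (\ref{der}) gives
\begin{equation}\label{up}
\omega P_{n+1}=\tfrac12(\lambda-p_n)\,y_n-n^{-1}\lambda\,y_n' .
\end{equation}

\subsection{Exact representation for $F_{2k}$}

With $\partial_j=\partial/\partial\lambda_j$, introduce the commuting operators
\[
\cL=\sum_{\alpha,j}\frac{\partial^2}{\partial a_{\alpha j}\,\partial\overline a_{\alpha j}},\qquad
\cD_j=\frac1n\big(\lambda_j\partial_j^2+(\nu+1)\partial_j\big).
\]
They lower the degree, so their exponentials act on polynomials as finite sums. Since
$\cD_j\lambda_j^l=n^{-1}l(l+\nu)\lambda_j^{l-1}$, formula (\ref{P}) says that
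\begin{equation}\label{expD}
e^{-\cD_j}\lambda_j^l=P_l(\lambda_j).
\end{equation}

\begin{lemma}\label{l:heat}
The polynomial $f=\Delta(\Lambda)\prod_{j=1}^{2k}\det(\lambda_j-H_n)$ satisfies $(\cL+\sum_j\cD_j)f=0$.
\end{lemma}

Define the symmetric polynomial
\begin{equation}\label{Phi}
\Phi_n(w)=\E\Big\{e^{-\cL}\prod_{j=1}^{2k}\det(1-w_jH_n)\Big\}=\sum_r\phi_n(r)\,w_1^{r_1}\cdots w_{2k}^{r_{2k}} .
\end{equation}
Here $0\le r_j\le\min(m,n)$, and we write $|r|=\sum_jr_j$. Each entry of $A$ occurs in the product with degree at most
$4k$, so the expectation is finite. For every symmetric polynomial $\Psi(w)=\sum_r\psi(r)w^r$, expanding the
determinants over permutations gives
\begin{equation}\label{sym}
\sum_r\psi(r)\det\{z_j^{\,i-1-r_i}\}_{i,j=1}^{2k}=\Delta(z)\,\Psi(z_1^{-1},\dots,z_{2k}^{-1}).
\end{equation}
Hence $\E\{e^{-\cL}f\}=\sum_r\phi_n(r)\det\{\lambda_j^{n+i-1-r_i}\}$. By Lemma \ref{l:heat} we have
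$f=e^{-\sum_j\cD_j}e^{-\cL}f$. Taking the expectation and using (\ref{expD}), we obtain the exact formula
\begin{equation}\label{exact}
\Delta(\Lambda)F_{2k}(\Lambda)=\sum_r\phi_n(r)\det\{P_{n+i-1-r_i}(\lambda_j)\}_{i,j=1}^{2k}.
\end{equation}
For Gaussian entries $\Phi_n=1$, and (\ref{exact}) is the formula of Br\'ezin and Hikami \cite{BH}. In general the law
of the entries enters only through $\Phi_n$.

\begin{lemma}\label{l:Phi}
For every $R>0$ we have $\sup_n\sum_r|\phi_n(r)|R^{|r|}<\infty$. For every $r$ we have $\phi_n(r)\to\phi(r)$, where
\[
\sum_r\phi(r)w^r=\Phi(w):=\exp\Big\{2c\kappa_4\sum_{i<j}w_iw_j\Big\}.
\]
\end{lemma}

\subsection{Asymptotic representation for $F_{2k}$}

We now express all the polynomials in (\ref{exact}) through $u_n$ and $u_n'$. Put
\[
t=\eps\xi,\qquad \delta=(n\eps)^{-1},\qquad v_n(\xi)=-(\lambda_0+t)\,u_n'(\xi).
\]
The only properties of the scale used in this subsection are $\delta=O(1)$ and $\eps/\delta=n\eps^2\to0$. They hold
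both in the bulk and at the edges. By (\ref{rec}) and (\ref{up}), for $-\min(m,n)\le s<2k$,
\begin{equation}\label{X}
(\omega P_{n+s})(\lambda_0+t)=X_s^{(n)}(t)\binom{u_n(\xi)}{\delta v_n(\xi)},
\end{equation}
where the row vectors $X_s^{(n)}(t)$, each consisting of two polynomials in $t$, are determined by
\begin{gather*}
X_0^{(n)}=(1,0),\qquad X_1^{(n)}=\big(\tfrac12(\lambda_0+t-p_n),1\big),\\
X_{s+1}^{(n)}=(\lambda_0+t-p_{n+s})X_s^{(n)}-h_{n+s}X_{s-1}^{(n)} .
\end{gather*}
The coefficients $p_{n+s}$, $h_{n+s}$ are bounded. To reach $s=-l$ we divide successively by $h_n,\dots,h_{n-l+1}$,
whose product is $(n)_l(m)_l\,n^{-2l}\ge(c_n/e^2)^l$, because $(N)_l\ge(N/e)^l$ for $l\le N$. Therefore
\begin{equation}\label{Xb}
|X_s^{(n)}(t)|\le C^{|s|+1},\qquad t\in\mathbb C,\quad|t|\le1 .
\end{equation}
For fixed $s$ we have $X_s^{(n)}\to X_s$ coefficientwise, where
\begin{equation}\label{Xlim}
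X_0=(1,0),\quad X_1=\big(\tfrac12(b+t),1\big),\quad X_{s+1}=(b+t)X_s-cX_{s-1},\quad s\in\mathbb Z .
\end{equation}
Let $Y_s^{(n)}\in\mathbb R^{2k}$ be the row that lists the coefficients of $t^0,t^1,\dots,t^{k-1}$ in $X_s^{(n)}$, in
this order, each coefficient being a pair of numbers. Define $Y_s$ from $X_s$ in the same way.

Let $\widehat\xi$ range over a compact subset of $\mathbb C^{2k}$. For $0\le l<k$ introduce the bounded rows and the
weights
\[
E_{2l+1}=\{\xi_j^lu_n(\xi_j)\}_{j=1}^{2k},\quad E_{2l+2}=\{\xi_j^lv_n(\xi_j)\}_{j=1}^{2k},\quad
\theta_{2l+1}=\eps^l,\quad\theta_{2l+2}=\eps^l\delta .
\]
By (\ref{X}), (\ref{Xb}) and Cauchy's estimates, $|Y_s^{(n)}|\le C^{|s|+1}$ and
\[
\{(\omega P_{n+s})(\lambda_j)\}_{j=1}^{2k}=\sum_{q=1}^{2k}(Y_s^{(n)})_q\,\theta_qE_q+O(C^{|s|+1}\eps^k).
\]
Expand the determinant of $2k$ such rows by multilinearity. The terms without remainders add up to the determinant of
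a product of matrices. In any other nonzero term the rows $E_q$ are distinct, so each remainder takes the place of a
missing $E_q$. This costs a factor $\eps^k/\theta_q=O(\eps/\delta)$. Thus, with
$\Theta=\prod_q\theta_q=\eps^{k(k-1)}\delta^k$,
\begin{multline}\label{det}
\Theta^{-1}\det\{(\omega P_{n+i-1-r_i})(\lambda_j)\}_{i,j=1}^{2k}\\
=\det\{Y^{(n)}_{i-1-r_i}\}_{i=1}^{2k}\,\det\{E_q\}_{q=1}^{2k}+O(C^{|r|}\eps/\delta).
\end{multline}
Substitute (\ref{det}) in (\ref{exact}). The right-hand side of (\ref{det}) is $O(C^{|r|})$, so Lemma \ref{l:Phi} with
$R=2C$ allows us to pass to the limit term by term. Since $\Delta(\Lambda)=\eps^{k(2k-1)}\Delta(\widehat\xi)$, we get,
locally uniformly in $\mathbb C^{2k}$,
\begin{equation}\label{lim}
\eps^{k^2}(\delta\lambda_0)^{-k}\Delta(\widehat\xi)\,F_{2k}(\Lambda)\prod_{j=1}^{2k}\omega(\lambda_j)\to
W(\widehat\xi)\sum_r\phi(r)\det\{Y_{i-1-r_i}\}_{i=1}^{2k}.
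\end{equation}
Here $W(\widehat\xi)$ is the determinant with rows $\{\xi_j^lu(\xi_j)\}_j$, $\{-\xi_j^lu'(\xi_j)\}_j$,
$l=0,\dots,k-1$, ordered as the $E_q$. Both factors on the right can be evaluated.

\begin{lemma}\label{l:Y}
$\displaystyle\sum_r\phi(r)\det\{Y_{i-1-r_i}\}_{i=1}^{2k}=c^{k(k-1)/2}\exp\{k(k-1)\kappa_4b^2/c+2k\kappa_4\}$.
\end{lemma}

\begin{lemma}\label{l:W}
$\displaystyle\frac{W(\widehat\xi)}{\Delta(\widehat\xi)}=
\frac{\det\{K_u(\xi_i,\xi_{k+j})\}_{i,j=1}^k}{\Delta(\xi_1,\dots,\xi_k)\Delta(\xi_{k+1},\dots,\xi_{2k})}$.
\end{lemma}

Divide (\ref{lim}) by $\Delta(\widehat\xi)$. For large $n$ both quotients are holomorphic in a neighborhood of the
polydisc $|\xi_j|\le M+j$, $j=1,\dots,2k$, since $W$ is antisymmetric. On the torus $|\xi_j|=M+j$ we have
$|\Delta(\widehat\xi)|\ge1$. By the maximum principle, uniformly in the polydisc,
\begin{multline}\label{lim2}
\eps^{k^2}(\delta\lambda_0)^{-k}F_{2k}(\Lambda)\prod_{j=1}^{2k}\omega(\lambda_j)\\
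\to c^{k(k-1)/2}e^{k(k-1)\kappa_4b^2/c+2k\kappa_4}
\frac{\det\{K_u(\xi_i,\xi_{k+j})\}_{i,j=1}^k}{\Delta(\xi_1,\dots,\xi_k)\Delta(\xi_{k+1},\dots,\xi_{2k})}.
\end{multline}
The case $k=1$, $\xi_1=\xi_2=\xi$ of this formula is
\[
(\delta\lambda_0)^{-1}\omega(\lambda_0+\eps\xi)^2D^{(n)}(\xi)\to e^{2\kappa_4}K_u(\xi,\xi).
\]
For real $\xi$ the limit is positive and $\omega>0$. Dividing (\ref{lim2}) by the square roots of this relation at
$\xi_1,\dots,\xi_{2k}$, we obtain (\ref{main}). Proposition \ref{p:1} is proved.

\subsection{Proofs of Lemmas \ref{l:heat}--\ref{l:W}}

\begin{proof}[Proof of Lemma \ref{l:heat}]
Put $d_j=\det(\lambda_j-H_n)$. By the Cauchy--Binet formula,
\begin{equation}\label{CB}
d_j=\sum_{l=0}^n(-n)^{-l}M_l\,\lambda_j^{n-l},\qquad M_l=\sum_{|I|=|J|=l}|\det A_{I,J}|^2,
\end{equation}
where $A_{I,J}$ is the submatrix with rows $I$ and columns $J$. The operator $\cL$ sends $|\det A_{I,J}|^2$ to the sum
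of the squared moduli of the cofactors of $A_{I,J}$. Hence $\cL M_l=(n-l+1)(m-l+1)M_{l-1}$, which means that
$\cL d_j=-\cD_jd_j$.

It suffices to consider distinct $\lambda_j$ outside the spectrum of $H_n$. With $G_j=(\lambda_j-H_n)^{-1}$,
\begin{multline*}
\sum_{\alpha,l}\frac{\partial\log d_i}{\partial a_{\alpha l}}\,\frac{\partial\log d_j}{\partial\overline a_{\alpha l}}
=\frac1{n^2}\sum_{\alpha,l}(G_iA^*)_{l\alpha}(AG_j)_{\alpha l}\\
=\frac1n\tr G_iH_nG_j=-\frac{\lambda_i\tr G_i-\lambda_j\tr G_j}{n(\lambda_i-\lambda_j)},\qquad i\ne j.
\end{multline*}
Let $g=\prod_jd_j$ and $\Delta=\Delta(\Lambda)$. Since $g\,\tr G_i=\partial_ig$, the Leibniz rule gives
\[
\cL g=-\sum_i\cD_ig-\frac2n\sum_{i\ne j}\frac{\lambda_i\partial_ig}{\lambda_i-\lambda_j}
=-\frac1\Delta\sum_i\big(\cD_i(\Delta g)-g\,\cD_i\Delta\big).
\]
Finally, $\sum_i\cD_i\Delta$ is an antisymmetric polynomial of lower degree than $\Delta$, so it is zero.
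\end{proof}

\begin{proof}[Proof of Lemma \ref{l:Phi}]
On monomials the functional $\E e^{-\cL}$ factorizes over the positions $(\alpha,j)$. A factor
$a^s\overline a^{s'}$ contributes $\tau_{s,s'}=\E\{e^{-\partial_a\partial_{\overline a}}a^s\overline a^{s'}\}$, and our
assumptions give
\begin{equation}\label{tau}
\tau_{0,0}=1,\qquad\tau_{s,s'}=0\quad(1\le s+s'\le3),\qquad\tau_{2,2}=\E|a|^4-2=2\kappa_4 .
\end{equation}
Expanding the minors in (\ref{CB}), we have
\[
\det(1-wH_n)=\sum_{T,T'}\pm(-w/n)^{|T|}\prod_{(\alpha,j)\in T}a_{\alpha j}\prod_{(\alpha,j)\in T'}\overline a_{\alpha j}.
\]
Here $T$ and $T'$ are sets of positions, each with at most one position in any row or column, and they occupy the same
rows and the same columns. The sign is $+$ if $T=T'$. Thus the terms of (\ref{Phi}) are indexed by collections
$(T_j,T_j')_{j=1}^{2k}$, and $r_j=|T_j|=|T_j'|$.

To obtain the bound, take absolute values and drop all restrictions on the $4k$ sets. Each of the $mn$ positions then
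chooses independently which sets it belongs to. By (\ref{tau}),
\[
\sum_r|\phi_n(r)|R^{|r|}\le
\bigg(\sum_{s,s'=0}^{2k}\binom{2k}{s}\binom{2k}{s'}|\tau_{s,s'}|\Big(\frac Rn\Big)^{\frac{s+s'}2}\bigg)^{mn}
\le\Big(1+\frac{C(R)}{n^2}\Big)^{mn},
\]
and the right-hand side is bounded in $n$.

To obtain the limit, consider the terms with $|r|=d$ for a fixed $d$. In a nonzero term each position that is used
belongs to at least four sets, so at most $d/2$ positions are used. Each set of used positions carries $O(1)$ terms of
size $O(n^{-d})$. Only $O(n^{d-1})$ such sets have fewer than $d/2$ positions or have two positions in one row or
column, and these are negligible.

There remain, for $d=2q$, the $\binom mq\binom nq q!\sim(cn^2)^q/q!$ sets of $q$ positions in distinct rows and
columns. For them $T_j=T_j'$, because $T_j$ and $T_j'$ occupy the same rows. Each position therefore lies in exactly
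two of the sets $T_1,\dots,T_{2k}$, and these two can be chosen freely. So each such set of positions contributes
$(2\kappa_4n^{-2}\sum_{i<j}w_iw_j)^q$. The homogeneous part of degree $d$ of $\Phi_n$ thus tends to
$(2c\kappa_4\sum_{i<j}w_iw_j)^q/q!$ if $d=2q$, and to $0$ if $d$ is odd.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:Y}]
Let $S$ be the shift, $(SX)_s=X_{s+1}$, and let $\chi(z)=z^2-bz+c$. By (\ref{Xlim}),
\begin{equation}\label{chi}
\chi(S)^lX=t^lS^lX,\qquad l\ge0 .
\end{equation}
The polynomials $\chi^l$, $z\chi^l$, $0\le l<k$, are monic of degrees $0,\dots,2k-1$. So unitriangular row operations
replace $Y_0,\dots,Y_{2k-1}$ by the coefficient rows of $t^lX_l$, $t^lX_{l+1}$, $0\le l<k$. The new matrix is block
triangular. Its $l$-th diagonal block has rows $X_l(0)$, $X_{l+1}(0)$, and its determinant is $c^l$ by (\ref{Xlim}).
Hence
\begin{equation}\label{Y0}
\det\{Y_{i-1}\}_{i=1}^{2k}=c^{k(k-1)/2}.
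\end{equation}

Next, let a sequence of rows $Z_s\in\mathbb C^{2k}$, $s\in\mathbb Z$, satisfy $\prod_{j=1}^{2k}(S-z_j)Z=0$ with all
$z_j\ne0$. Then for every symmetric polynomial $\Psi=\sum_r\psi(r)w^r$
\begin{equation}\label{Z}
\sum_r\psi(r)\det\{Z_{i-1-r_i}\}_{i=1}^{2k}=\Psi(z_1^{-1},\dots,z_{2k}^{-1})\det\{Z_{i-1}\}_{i=1}^{2k}.
\end{equation}
Indeed, if the $z_j$ are distinct, then $Z_s=(z_1^s,\dots,z_{2k}^s)B$ for some matrix $B$, and (\ref{Z}) is
(\ref{sym}). The general case follows by continuity in the $z_j$, with $Z_0,\dots,Z_{2k-1}$ kept fixed.

By (\ref{chi}) with $l=k$ we have $\chi(S)^kY=0$. So (\ref{Z}) applies to $Y$ and to each homogeneous part of $\Phi$.
The numbers $w_j=z_j^{-1}$ consist of $k$ copies of each of $w_+,w_-$, where $w_++w_-=b/c$ and $w_+w_-=1/c$. Thus
\[
\sum_{i<j}w_iw_j=\binom k2(w_+^2+w_-^2)+k^2w_+w_-=\binom k2\frac{b^2}{c^2}+\frac kc .
\]
Together with (\ref{Y0}), this proves the lemma.
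\end{proof}

\begin{proof}[Proof of Lemma \ref{l:W}]
We may assume that the $\xi_j$ are distinct. Write $x_i=\xi_i$ and $\eta_i=\xi_{k+i}$ for $i\le k$, and put
$V_x=\{x_j^{i-1}\}$, $U_x=\mathrm{diag}\{u(x_i)\}$, $U_x'=\mathrm{diag}\{u'(x_i)\}$, and similarly for $\eta$. The
matrix $L=V_x^{-1}V_\eta$ is the Lagrange interpolation matrix,
\[
L_{ij}=\frac{\prod_l(\eta_j-x_l)}{(\eta_j-x_i)\prod_{l\ne i}(x_i-x_l)} .
\]
Group together the rows of $W$ containing $u$, and take $V_x$ out of both block rows. Since $U_x$ and $U_x'$ commute,
\begin{align*}
W&=(-1)^{k(k-1)/2}\Delta(x)^2\det\begin{pmatrix}U_x&LU_\eta\\-U_x'&-LU_\eta'\end{pmatrix}\\
&=(-1)^{k(k-1)/2}\Delta(x)^2\det(U_x'LU_\eta-U_xLU_\eta')
=\prod_{i,j}(\eta_j-x_i)\,\det\{K_u(x_i,\eta_j)\}.
\end{align*}
In the last step we used $\prod_i\prod_{l\ne i}(x_i-x_l)=(-1)^{k(k-1)/2}\Delta(x)^2$. It remains to divide by
$\Delta(\widehat\xi)=\Delta(x)\Delta(\eta)\prod_{i,j}(\eta_j-x_i)$.
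\end{proof}

\section{Asymptotic analysis in the bulk of the spectrum.}

By (\ref{ode}), with $\lambda=\lambda_0+\eps\xi$ and locally uniformly in $\xi\in\mathbb C$,
\begin{equation}\label{q}
u_n''=q_nu_n,\qquad
q_n(\xi)=\frac{(n\eps)^2}{4\lambda^2}\Big((\lambda-\lambda_+)(\lambda-\lambda_-)+O(|c_n-c|+n^{-1})\Big).
\end{equation}
For $\lambda_0\in\sigma$ we have $n\eps=1/\rho(\lambda_0)$, and so $q_n\to-\pi^2$.

By (\ref{norm}), every subsequence contains a further one along which $(u_n(0),u_n'(0))$ converges to a real unit
vector. Solutions of a linear differential equation depend continuously on its coefficients and on the initial data.
Hence along this subsequence $u_n$ converges locally uniformly in $\mathbb C$ to a nonzero real solution of
$u''=-\pi^2u$. Thus $u(\xi)=\beta\sin(\pi\xi+\vartheta)$ with real $\beta\ne0$ and $\vartheta$, and
\[
K_u(\xi,\eta)=\beta^2\pi^2\,\frac{\sin\pi(\xi-\eta)}{\pi(\xi-\eta)} .
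\]
The constant $\beta^2\pi^2$ cancels in (\ref{main}). So the limit given by Proposition \ref{p:1} is the same for all
such subsequences, and it is the one stated in Theorem \ref{t:1}. \qed

\section{Asymptotic analysis at the edge of the spectrum.}

Let $\lambda_0=\lambda_\pm$. Then
\[
(\lambda-\lambda_+)(\lambda-\lambda_-)=\eps\xi(\pm4\sqrt c+\eps\xi),\qquad
n^2\eps^3=\lambda_\pm^2/\sqrt c,\qquad c_n-c=o(n^{-2/3}),
\]
so (\ref{q}) gives $q_n(\xi)\to\pm\xi$. As in Section 3, every subsequence contains a further one along which
$u_n\to u$ locally uniformly, where now $u(\pm\xi)$ is a nonzero real solution of the Airy equation.

To identify this solution, let $J=[\lambda_++\eps,\infty)$ at the upper edge and $J=(0,\lambda_--\eps]$ at the lower
edge. For large $n$ the monic quadratic polynomial $Q_n$ of (\ref{ode}) is positive at $\lambda_\pm\pm\eps$, since
$q_n(\pm1)\to1$. It is negative at $1+c\in\sigma$, since $Q_n(1+c)\to-4c$. Hence $Q_n>0$ on $J$, and
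\[
(y_n^2)''=2(y_n')^2+\frac{n^2Q_n}{2\lambda^2}\,y_n^2\ge0\quad\text{on }J .
\]
Moreover, $y_n(\lambda)\to0$ as $\lambda\to\infty$, and also as $\lambda\to0$ because $\nu>0$ for large $n$. The
nonnegative convex function $y_n^2$ therefore attains its maximum over $J$ at $\lambda_\pm\pm\eps$. In the limit we get
$|u(\pm\xi)|\le|u(\pm1)|$ for all $\xi\ge1$.

The only solutions of the Airy equation that are bounded at $+\infty$ are the multiples of $\Ai$. Hence
$u(\xi)=\beta\Ai(\pm\xi)$ with real $\beta\ne0$, and
\[
K_u(\xi,\eta)=\beta^2K_{\Ai}(\pm\xi,\pm\eta),\qquad K_{\Ai}(x,x)=\int_x^\infty\Ai(s)^2\,ds>0 .
\]
The constant $\beta^2$ cancels in (\ref{main}), and $b^2/c=4$ at both edges. Proposition \ref{p:1} now gives Theorem
\ref{t:2}. \qed

\end{document}
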